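# A Min-Cut Entanglement Bound from Graph Automorphisms and Its Near-Optimality

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the bipartite entanglement of ground states of graph Hamiltonians by minimizing a sum of logarithms of orbit counts over decompositions of the cut. The bound draws on the whole automorphism group, including elements that move the cut. It is never weaker than Sur's bound from the stabilizer of the cut, and on an explicit family of $N$-vertex graphs it is smaller by a factor of order $\log\log N$. A version holds for degenerate ground spaces and Gibbs states. For every vertex-transitive graph and every cut, we prove that an invariant state attains the bound within a factor $2^{O(\log^*N)}$, where $\log^*$ is the iterated logarithm.

## 1. Introduction

The entanglement of a ground state governs both the cost of simulating it and its value as a resource. The familiar upper bounds rest on locality and a spectral gap [1]. Symmetry supplies constraints that need neither.

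For the full permutation group, the largest half-system entropy of $N$ qubits is $\log N+O(1)$ [2]. Random states with permutation or translation symmetry were studied in [3], and relations among maximal entanglements for other permutation groups in [4]. The closest work is that of Sur [5], who treated an arbitrary interaction graph. He bounded the entropy of an invariant state by the representation theory of the automorphisms that preserve the cut. His bound ignores all other automorphisms, and its tightness was left open.

This leads to the question we study: *how much entanglement across a given cut is compatible with the full automorphism group?*

Theorem 1 gives an upper bound for every graph. It has the form of a minimal cut, as for tensor networks [6], and it contains Sur's bound as one term of the minimization. Theorem 2 extends it to mixed states. Our main result, Theorem 3, is a converse for all vertex-transitive graphs and all cuts. Together with Theorem 1, it determines the largest entropy of an invariant state within a factor $2^{O(\log^*N)}$. Sur's bound does not have this accuracy.

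Section 2 fixes notation and recalls the stabilizer bound. Sections 3 and 4 prove the upper bounds and the converse. Section 5 compares the bounds on examples, and Section 6 lists open problems. Appendix A contains the group theory.

## 2. Entanglement across a cut

### 2.1 Setup

Place a qubit on each vertex of a graph $\Lambda$ with vertex set $V$, where $N=|V|\ge2$. Each $g\in G=\mathrm{Aut}(\Lambda)$ acts by a unitary $U(g)$ that permutes the qubits. A Hamiltonian is *symmetric* if it commutes with every $U(g)$. A state $\psi$ is *invariant* if $U(g)\psi=\psi$ for all $g$.

For $X\subseteq V$, let $S_X(\psi)$ and $r_X(\psi)$ be the von Neumann entropy and rank of the reduced state on $X$. Cuts need not be balanced. Define

$$S_{\max}(A)=\max\{S_A(\psi):\psi\text{ invariant}\}.$$

An invariant $\psi$ is the unique ground state of the symmetric Hamiltonian $-|\psi\rangle\langle\psi|$. Hence no bound that holds for all symmetric Hamiltonians can be smaller than $S_{\max}(A)$.

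Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\triangle$ denotes symmetric difference.

**Lemma 1.** For every state, $S_{X\triangle X'}\le S_X+S_{X'}$ and $r_{X\triangle X'}\le r_Xr_{X'}$.

*Proof.* Subadditivity and weak monotonicity [7] give

$$S_{X\triangle X'}\le S_{X\setminus X'}+S_{X'\setminus X}\le S_X+S_{X'}.$$

Song, Chen, Sun and Hu [8] proved that every tripartite state satisfies $\operatorname{rank}\rho_{23}\le\operatorname{rank}\rho_{12}\cdot\operatorname{rank}\rho_{13}$. Apply this to the parties $X\cap X'$, $X\setminus X'$ and $X'\setminus X$. ∎

### 2.2 The stabilizer bound

Let $\Gamma_X=\{g\in G:gX=X\}$. For an irreducible representation $\mu$ of $\Gamma_X$, let $d_\mu$ be its dimension and $m_\mu^X$ its multiplicity in the Hilbert space of $X$. Put

$$\sigma(X)=\log\sum_\mu d_\mu\min\big(m_\mu^X,\,m_\mu^{V\setminus X}\big).$$

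**Proposition 1** (Sur [5, Theorem 1 and its proof]). If $\psi$ is fixed by $\Gamma_X$, then $\log r_X(\psi)\le\sigma(X)$.

The proof applies Schur's lemma to the coefficient matrix of $\psi$, and it does not require a balanced cut.

**Remark 1.** Take the coefficient matrix proportional to an intertwining partial isometry of maximal rank. This gives a state fixed by $\Gamma_X$ with entropy exactly $\sigma(X)$. Any improvement must therefore use automorphisms that move the cut.

## 3. Graph automorphisms and the min-cut bound

### 3.1 Local automorphisms

Let $L_X$ be the group of automorphisms that fix every vertex outside $X$. Define

$$w(X)=\log\#\{\text{orbits of }L_X\text{ on }\{0,1\}^X\}.$$

**Lemma 2.** If $\psi$ is an eigenvector of $U(g)$ for every $g\in L_X$, then $\log r_X(\psi)\le w(X)$. Moreover, $\sigma(X)\le w(X)$.

*Proof.* These unitaries act only on $X$. Every Schmidt vector on $X$ is therefore a joint eigenvector with the same eigenvalues as $\psi$. Such a vector is determined by one amplitude per orbit. For the second claim, apply the first to the state of Remark 1. ∎

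**Definition 1.** The *min-cut bound* is

$$\Phi(A)=\min\Big\{\sum_i w(X_i)\;:\;X_1\triangle\cdots\triangle X_k\in\{A,\,V\setminus A\}\Big\}.$$

The empty family is allowed. Let $\Phi_\sigma(A)$ be the same minimum with $\sigma$ in place of $w$.

**Theorem 1.** Let $\Lambda$ be any graph and $A\subseteq V$. Every invariant state satisfies

$$S_A(\psi)\le\log r_A(\psi)\le\Phi_\sigma(A)\le\min\{\sigma(A),\Phi(A)\}.$$

The bound $\log r_A(\psi)\le\Phi(A)$ holds for every joint eigenvector of the $U(g)$. In particular, it holds for every nondegenerate eigenstate of a symmetric Hamiltonian.

*Proof.* For any decomposition in Definition 1, Lemma 1 and $r_A=r_{V\setminus A}$ give $\log r_A\le\sum_i\log r_{X_i}$. Bound each term by Proposition 1 or Lemma 2. The one-term decomposition gives $\Phi_\sigma(A)\le\sigma(A)$, and Lemma 2 gives $\Phi_\sigma\le\Phi$. ∎

### 3.2 Degenerate ground spaces and Gibbs states

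Let $\Phi_4$ be defined like $\Phi$, with $\{0,1,2,3\}^X$ in place of $\{0,1\}^X$.

**Theorem 2.** Suppose that a density matrix $\rho$ commutes with every $U(g)$. Then $\rho$ is a mixture of pure states with $\log r_A\le\Phi_4(A)$, and its mutual information across the cut is at most $2\Phi_4(A)$.

*Proof.* We use the symmetric purification of [9],

$$\sum_y\big(\sqrt\rho\,|y\rangle\big)\otimes|y\rangle.$$

This is an invariant state with a four-level system at each vertex. The proof of Theorem 1 bounds the logarithm of its Schmidt rank by $\Phi_4(A)$. Measuring the second copy in the computational basis is a local operation, and it decomposes $\rho$ into the vectors $\sqrt\rho\,|y\rangle$. Discarding the second copy cannot increase the mutual information. ∎

**Remark 2.** Theorem 2 covers Gibbs states, which were left open in [5]. Applied to a spectral projector, it shows that every eigenspace of a symmetric Hamiltonian is spanned by states with $\log r_A\le\Phi_4(A)$.

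## 4. Optimality on vertex-transitive graphs

In this section $G$ is transitive on $V$. We move the cut in stages until it becomes trivial. At each stage we construct an invariant state whose entropy is at least a constant times the cost of the move.

### 4.1 Blocks and rounding

A *block* is a nonempty set whose translates under $G$ are equal or disjoint. A block that contains another is a union of translates of the smaller one.

For a block $P$, let $Q_P$ be the group that $\Gamma_P$ induces on $P$. It is transitive and contains $L_P$ as a normal subgroup. Put

$$a(P)=\log\#\{\text{orbits of }Q_P\text{ on }\{0,1\}^P\}.$$

Call the orbits of $L_P$ on $P$ the *rows* of $P$, and let $n(P)$ be their number. Then $a(P)\ge\log2$ and $w(P)\ge n(P)\log2$.

**Lemma 3.** If an automorphism preserves each row of $P$, its restriction to $P$ belongs to $L_P$. Hence $|Q_P:L_P|\le n(P)!$.

*Proof.* The neighbours in $P$ of an outside vertex form a union of rows. The restriction, extended by the identity, therefore preserves all edges. ∎

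Place a copy of a $Q_Z$-invariant state $\varphi$ on every translate of a block $Z$, as in [4]. The resulting product is invariant and its entropies add. For a random choice of $\varphi$, this gives

$$S_{\max}(A)\ge\sum_{gZ}\mathbb E\,S_{Z\cap g^{-1}A}(\varphi),\tag{1}$$

with one $g$ chosen for each translate. The GHZ state gives the special case

$$S_{\max}(A)\ge(\log2)\cdot\#\{\text{translates of }Z\text{ split by }A\}.\tag{2}$$

**Definition 2.** For blocks $P\subseteq P'$, write $P\to P'$ if the following holds. For every union $A$ of translates of $P$, there is a union $A'$ of translates of $P'$ such that $A\triangle A'$ has a partition into sets $X_i$ with

$$\sum_iw(X_i)\le C\,S_{\max}(A).$$

**Lemma 4.** Suppose that $P\to P'$, and that $\Phi\le KS_{\max}$ on unions of translates of $P'$, where $K\ge1$. Then $\Phi\le CKS_{\max}$ on unions of translates of $P$.

*Proof.* Put $\Delta=\sum_iw(X_i)$. Definition 1 gives $\Phi(A)\le\Phi(A')+\Delta$. Lemmas 1 and 2 give $S_{\max}(A')\le S_{\max}(A)+\Delta$. Now use $\Delta\le CS_{\max}(A)$. ∎

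### 4.2 Twin families

**Definition 3.** A *twin family* is a block $Z$ made of $m\ge3$ translates of a block $Y$, called *petals*, such that any two petals are exchanged by an automorphism fixing all vertices outside those two.

**Lemma 5.** The petals can be identified with $Y$, by automorphisms, so that $L_Y\wr S_m\le L_Z$. Every element of $Q_Z$ is then an element of $L_Y\wr S_m$ times a diagonal map $(h,\dots,h)$ with $h\in Q_Y$.

The proof is in Appendix A.1. Let $\Sigma$ be the set of $L_Y$-orbits on $\{0,1\}^Y$, and write

$$D=|\Sigma|\ge2^\nu,\qquad \nu=n(Y),\qquad b(j)=\log\binom{j+D-1}{j}.$$

The orbits of $L_Y\wr S_j$ correspond to multisets of $j$ elements of $\Sigma$. Lemmas 3 and 5 therefore give

$$w(\text{union of }j\text{ petals})\le b(j),\qquad a(Z)\ge b(m)-\log\nu!,\qquad n(Z)\le\nu.\tag{3}$$

Now fix a block $P$, call its translates *atoms*, and write $a=a(P)$ and $n=n(P)$. A twin family is *long over $P$* if each petal consists of $\kappa$ atoms and

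$$m\ge(2\kappa n)^3e^{\sqrt{\kappa a}}.\tag{4}$$

Since $\nu\le\kappa n$, a long family has $m\ge8\nu^3$.

Given a constant $C_1$ and an increasing function $f$, call $P$ *admissible* if at least one of the following holds:

- **(i)** $a\ge C_1\log(2n)$;
- **(ii)** every block that properly contains $P$ has more than $f(|P|)$ atoms.

**Lemma 6.** For all sufficiently large $C_1$ and $f$, the following holds. Let $P$ be admissible, and let $Y\supseteq P$ be a block of $\kappa$ atoms containing no twin family that is long over $P$. Then the group $\bar L_Y$ induced by $L_Y$ on these atoms satisfies

$$|\bar L_Y|\le e^{\kappa a/4}.\tag{5}$$

The proof is in Appendix A.2. Fix a large $C_1$, and then fix $f$ with the further property $f(k)\ge\exp(2C_1k\log2k)$. Neither depends on the graph.

### 4.3 Rounding inside a petal

Below, $H$ and $I$ denote Shannon entropy and mutual information.

**Lemma 7.** Suppose that (5) holds. There is a random $L_Y$-invariant distribution $p$ on $\{0,1\}^Y$ such that every union $X\subseteq Y$ of $j\le\kappa/2$ atoms satisfies

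$$\mathbb E\,I_p(x_X:x_{Y\setminus X})\ge\tfrac38aj-3\log2.$$

*Proof.* Regard the $e^a$ orbits of $Q_P$ on $\{0,1\}^P$ as letters. The group $G$ identifies the letters of different atoms canonically. Independently on each atom, choose a uniform letter and then a uniform configuration in that orbit. This defines a configuration $x$ with a $Q_Y$-invariant law, and a uniform word $u$ of length $\kappa$. Let $O$ be the $\bar L_Y$-orbit of $u$.

*A lower bound on conditional entropy.* For a union $X$ of atoms, put

$$F(X)=H(O\mid u_{Y\setminus X})=H(O)+H(u_{Y\setminus X}\mid O)-H(u_{Y\setminus X}).$$

The last term is additive, so $F$ is submodular, and $F(\varnothing)=0$. It is invariant under $Q_Y$, which normalizes $L_Y$.

We average as in Shearer's inequality [10]. Enumerate the atoms, and let $z_i$ be the increment of $F$ when the $i$th is added. Submodularity gives $F(X)\ge\sum_{i\in X}z_i$. Averaging over the transitive group $Q_Y$ and using (5), we obtain

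$$F(X)\ge\frac j\kappa H(O)\ge\frac34aj.\tag{6}$$

*Hashing.* We now use a standard hashing argument [11]. Let $R=\lfloor e^{\kappa a/4}\rfloor$. Let $\eta$ be a uniformly random map from orbits to $\{1,\dots,R\}$, and put $\theta=\eta(O)$. Take $p$ to be the law of $x$ given $(\eta,\theta)$. It is $L_Y$-invariant.

For a union $W$ of atoms, let $\pi_W$ be the conditional probability of the realized orbit given $u_W$. Jensen's inequality in $\eta$ gives

$$H(\theta\mid u_W,\eta)\ge-\mathbb E\log(\pi_W+1/R)\ge\mathbb E\min\{-\log\pi_W,\log R\}-\log2.$$

For $W=X$, we have $\pi_W\le|\bar L_Y|e^{-a(\kappa-j)}\le1/R$. Hence

$$H(\theta\mid u_X,\eta)\ge\log R-\log2.$$

For $W=Y\setminus X$, we have $-\log\pi_W\le aj\le2\log R+2\log2$. Hence

$$H(\theta\mid u_{Y\setminus X},\eta)\ge\tfrac12F(X)-2\log2.$$

The two parts of $u$ are independent, and together with $\eta$ they determine $\theta$. Thus

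$$I(u_X:u_{Y\setminus X}\mid\theta,\eta)=H(\theta\mid u_X,\eta)+H(\theta\mid u_{Y\setminus X},\eta)-H(\theta\mid\eta).$$

Since $H(\theta\mid\eta)\le\log R$, this is at least $\frac12F(X)-3\log2$. Finish with (6) and data processing. ∎

**Lemma 8.** Suppose that (5) holds and that $w(P)\le C_0a$ for an absolute constant $C_0$. If $Y=V$, or if $Y$ is a petal of a long twin family $Z$, then $P\to Y$.

*Proof.* When $Y=V$, take $Z=V$ and $m=1$, and note that $Q_Y=L_Y$.

Choose $p$ by Lemma 7. Draw a uniform coset $h\in Q_Y/L_Y$, and then draw the configurations $x_1,\dots,x_m$ of the petals independently from $hp$. For each $p$, their joint law is $Q_Z$-invariant by Lemma 5. Let $\varphi$ have the square roots of these probabilities as amplitudes.

Write $x_i=(y_i,z_i)$ for the parts on the two sides of a cut $X\subseteq Z$ that respects atoms. Holevo's bound [12] and the chain rule give, for any ordering of the petals,

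$$S_X(\varphi)\ge I(y_1\dots y_m:z_1\dots z_m)\ge\sum_iI(y_i:z_i\mid x_{<i}).$$

Each term is nonnegative and also satisfies

$$I(y_i:z_i\mid x_{<i})\ge I(y_i:z_i\mid h)-I(h:x_i\mid x_{<i}).$$

We control the last quantity as in information-theoretic de Finetti theorems [13]. By exchangeability it depends only on the position of the petal in the ordering. Its $m$ values sum to at most $\log|Q_Y:L_Y|\le m$. Its average over orderings is therefore at most $1$ for every petal.

For each translate of $Y$ split by $A$, let $\delta$ be the number of atoms on its minority side. Lemma 7 and (1) give

$$S_{\max}(A)\ge\sum_{\text{split translates}}\big(\tfrac38a\delta-4\big).$$

Together with (2), this yields

$$a\sum\delta\le C\,S_{\max}(A).\tag{7}$$

Move every minority atom to the other side. The total cost is $w(P)\sum\delta\le C_0a\sum\delta$. ∎

### 4.4 Rounding across petals

**Lemma 9.** If $Z$ is a long twin family with petal $Y$, then $Y\to Z$.

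*Proof.* Represent each element of $\Sigma$ by the uniform superposition over that orbit. These vectors are orthonormal.

Let $q$ be the law on $\Sigma^m$ that picks a uniform multiset and then a uniform ordering. This is the Pólya urn law, so any $j$ coordinates again form a uniform multiset. Let $[x]$ denote the orbit of $x\in\Sigma^m$ under $S_m$ and the diagonal action of $Q_Y$. With independent uniform phases $\xi_{[x]}$, define the random-phase state (compare [14])

$$\varphi=\sum_x\sqrt{q(x)}\,\xi_{[x]}\,|x\rangle.$$

It is $Q_Z$-invariant by Lemma 5. Let $s(j)$ be its expected entropy on $j$ petals.

Take $j\le m/2$. Let $(y,z)$ and $(y',z')$ be independent samples from $q$, each split after $j$ coordinates. A term in the expansion of the purity survives the phase average exactly when

$$\{[yz],[y'z']\}=\{[y'z],[yz']\}$$

as multisets. Its value is then $q(yz)q(y'z')$. Hence

$$\mathbb E\operatorname{tr}\rho_j^2\le\Pr\big([y'z]=[yz]\big)+\Pr\big([yz']=[yz]\big).$$

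Given $(y,z)$, at most $\nu!$ multisets for $y'$ satisfy the first condition, and likewise for $z'$ in the second. The right side is therefore at most $2\,\nu!\,e^{-b(j)}$. By Jensen's inequality,

$$s(j)\ge b(j)-\lambda,\qquad\lambda=\log(2\,\nu!).\tag{8}$$

It remains to remove $\lambda$. Put $j_0=\lceil4\log_2(2\nu)\rceil$, so that $j_0\le m/2$. If $D<j_0^2$, then $D\ge2^\nu$ bounds $\nu$, and $\lambda\le C$. Otherwise,

$$b(j_0)\ge j_0\log(D/j_0)\ge\tfrac12j_0\log D\ge2\nu\log(2\nu)\ge2\lambda.$$

In this case $s(j)\ge b(j)/2$ for $j_0\le j\le m/2$. Strong subadditivity and permutation invariance make $s$ concave, with $s(0)=0$. For $j\le j_0$, this gives

$$s(j)\ge\frac j{j_0}s(j_0)\ge\tfrac14j\log D\ge\tfrac14b(j).$$

Thus $s(j)\ge b(j)/4-C$ in all cases.

In each translate of $Z$ split by $A$, move the $j$ minority petals to the other side. By (3), the cost is at most $\sum b(j)$. By (1) and (2), this is at most $CS_{\max}(A)$. ∎

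### 4.5 The converse

**Lemma 10.** Let $P$ be admissible, and let $Z$ be a twin family, long over $P$, whose petal satisfies (5). Then $Z$ satisfies (i), and $w(Z)\le2a(Z)$. If $P$ satisfies (i), then also

$$a(Z)\ge\tfrac14e^{\sqrt{a(P)}}.$$

*Proof.* Counting orbits of words in (5) gives $D\ge e^{3\kappa a/4}$. We claim that

$$b(m)\ge2C_1\nu\log(2\nu).\tag{9}$$

Suppose first that $\kappa a\ge C_1\log2$. Then

$$m\ge8\nu^3e^{\sqrt{C_1\log2}},\qquad D\ge2^{\nu/2+3C_1/8}.$$

For large $C_1$, (9) follows from $b(m)\ge\min\{m,D-1\}\log2$.

Otherwise $P$ fails (i), so it satisfies (ii), and $\kappa<C_1\le f(|P|)$. This forces $\kappa=1$ and $m>f(|P|)$. Now (9) follows from $b(m)\ge\log m$ and $\nu\le|P|$.

By (3) and (9), $a(Z)\ge b(m)/2$, which proves the first two assertions. For the last, use $\min\{m,D-1\}\ge e^{\sqrt a}$, valid when $a\ge C_1\log2$. ∎

**Theorem 3.** There is an absolute constant $C$ such that, for every vertex-transitive graph on $N\ge2$ vertices and every $A\subseteq V$,

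$$C^{-\log^*N}\,\Phi(A)\;\le\;S_{\max}(A)\;\le\;\Phi(A).$$

*Proof.* The upper bound is Theorem 1. For the lower bound, we join a single vertex to $V$ by $O(\log^*N)$ arrows.

*The first block.* Start from a single vertex. While the current block $P$ is not admissible, replace it by a larger block of at most $f(|P|)$ atoms. The size at least doubles at each step.

Suppose that $P\subset P'$ occur in this sequence, with sizes $k\ge4C_1$ and $k'\ge k^4$. The multiset of Hamming weights on the translates of $P$ in $P'$ is invariant under $Q_{P'}$. Hence

$$a(P')\ge\log\binom{k'/k+k}{k}\ge k\log(k'/k^2)\ge\frac k2\log k'\ge C_1\log(2k'),$$

and $P'$ satisfies (i).

The process therefore stops at an admissible block $P$ whose size is at most an absolute constant $k^*$. By (2), $\{v\}\to P$ for $v\in P$. Also $w(P)\le C_0a(P)$, with $C_0=\max\{k^*,2\}$.

*Iteration.* Let $P$ be admissible, with $w(P)\le C_0a(P)$. If no twin family is long over $P$, Lemmas 6 and 8 give $P\to V$, and we stop.

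Otherwise choose a long family $Z$ with the fewest vertices, translated so that a petal $Y$ contains $P$. By minimality, $Y$ contains no long family. Lemmas 6, 8 and 9 give $P\to Y\to Z$. By Lemma 10, we can continue with $Z$ in place of $P$.

*The number of rounds.* After the first round, (i) always holds. Each further round replaces $a$ by at least $\frac14e^{\sqrt a}$. Since $C_1$ is large, two rounds replace $a$ by at least $e^a$. As $a\le N\log2$, there are $O(\log^*N)$ rounds.

Finally, $\Phi(\varnothing)=\Phi(V)=0$. Apply Lemma 4 backwards along the arrows. ∎

**Corollary 1.** If a vertex-transitive graph has no twin family with eight or more petals, then every cut satisfies

$$S_{\max}(A)\ge c\min\{|A|,|V\setminus A|\}.$$

*Proof.* No family is long, so the chain is $\{v\}\to P\to V$ with $|P|\le k^*$. Let $A'$ be the cut after the first step. By (2), $|A\triangle A'|\le CS_{\max}(A)$, and so $S_{\max}(A')\le CS_{\max}(A)$. Apply (7) to $A'$. ∎

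## 5. Examples

### 5.1 Lattices and complete graphs

By Lemma 5, a connected graph with an $m$-petal twin family has a vertex of degree at least $m-1$. Corollary 1 therefore applies to all connected vertex-transitive graphs of degree at most six. These include cycles and periodic square, triangular and cubic lattices. It also applies whenever $G$ is primitive and differs from $S_N$. On all these graphs, symmetry alone cannot exclude a volume law on any cut.

For a balanced cut of $K_N$, we have $\Phi(A)\le\log(N/2+1)$. The argument for (8) attains this value within $\log2$, in agreement with [2].

### 5.2 An unbounded improvement

Let $\Lambda$ be the complement of $2j$ disjoint cycles of length $k$. It is connected and vertex-transitive, with $N=2jk$. Its automorphism group is the wreath product of the dihedral group of order $2k$ with $S_{2j}$.

Each nonidentity dihedral element has at most $k/2+1$ cycles. By Burnside's lemma, the number of orbits of configurations on one cycle satisfies

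$$D\le\frac{2^k}{2k}+2^{k/2+1}.$$

Take $j=\lfloor2^k/k\rfloor$, so that $j\ge D$ for large $k$. Let $X$ be the union of $j$ of the cycles, and let $R$ contain one vertex from each of the $2j$ cycles. The cut $A=X\triangle R$ is balanced.

**Min-cut bound.** We have $w(R)\le2j\log2$ and $w(X)=\log\binom{j+D-1}{j}\le2j\log2$. Combining these with (2) gives

$$2j\log2\le S_{\max}(A)\le\Phi(A)\le4j\log2.$$

**Stabilizer bound.** Here $\Gamma_A=(\mathbb Z_2\wr S_j)^2$. Each side of the cut contains $j$ paths on $k-1$ vertices, and each path has at least $2^{k-2}$ configurations up to reversal. The trivial representation thus has multiplicity at least $(2^{k-2}/j)^j$ on both sides. Therefore

$$\sigma(A)\ge j\log(k/4).$$

**Comparison of bounds.** Since $k=\log_2N+O(1)$,

$$S_{\max}(A)\le\Phi(A)\le2S_{\max}(A),\qquad\sigma(A)\ge c\,(\log\log N)\,S_{\max}(A).$$

The factor $\log\log N$ eventually exceeds $C^{\log^*N}$ for every $C$. Theorem 3 is therefore false with $\sigma$ in place of $\Phi$.

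### 5.3 A cut with trivial stabilizer

Use the same family with $5\mid k$ and a different $j$. Put $\gamma=\log5-\frac85\log2$. A cycle has $e^{k(\gamma+o(1))}$ subsets of size $k/5$, and at most $2k\,2^{k/2+1}$ of them have a nontrivial symmetry. Since $\gamma>\frac12\log2$, there are $j=e^{k(\gamma+o(1))}$ pairwise inequivalent asymmetric subsets of this size.

Let $A$ consist of these subsets in the first $j$ cycles and their complements in the other $j$. The cut is balanced and $\Gamma_A$ is trivial, so $\sigma(A)=\frac N2\log2$.

However, $A$ differs from a union $X$ of $j$ cycles in only $2jk/5$ vertices, and

$$w(X)\le\log\binom{j+2^k}{j}\le jk\,(\log2-\gamma+o(1)).$$

It follows that

$$\Phi(A)\le\frac N2\Big(\log\frac85+o(1)\Big).$$

The full group lowers the volume-law coefficient here, while the stabilizer gives no constraint.

## 6. Discussion and conclusion

### 6.1 Summary of results

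Theorem 1 strengthens the stabilizer bound, with an unbounded gain in Section 5.2. Theorem 2 removes the need for a pure invariant ground state, at the price of counting orbits with four letters.

Theorem 3 shows that, on vertex-transitive graphs, no bound based on automorphisms alone can improve on $\Phi$ by more than $2^{O(\log^*N)}$. The loss is one constant factor per level of nested long twin families. It is an absolute constant when the number of levels is bounded.

### 6.2 Open problems and future directions

**(a)** We have proved the converse only for vertex-transitive graphs. Transitivity enters both Lemma 6 and the averaging in (6). Graphs with orbits of very different sizes need a further argument.

**(b)** We do not know whether the factor in Theorem 3 can be made constant. The proof uses a different state at each level and does not show that their contributions add.

**(c)** Our extremal states are ground states of symmetric Hamiltonians that need not be two-body. Restricting the interactions may permit smaller bounds.

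**(d)** We have no matching lower bound for Theorem 2.

## Appendix A. Group-theoretic proofs

### A.1 Proof of Lemma 5

Write the petals as $Y_1=Y,Y_2,\dots,Y_m$. We first make an observation:

> $(*)$ If $g\in L_{Y_1\cup Y_i}$ preserves $Y_1$, then $g|_{Y_1}\in L_Y$.

Every vertex outside $Y_1\cup Y_i$ has a $g$-invariant neighbourhood in $Y_1$. A vertex of $Y_i$ can be carried to a third petal by an automorphism that fixes $Y_1$ pointwise, so its neighbourhood in $Y_1$ is also $g$-invariant. This proves $(*)$.

Choose $\tau_i\in L_{Y_1\cup Y_i}$ exchanging $Y_1$ and $Y_i$. By $(*)$, $\tau_i^2|_{Y_1}\in L_Y$. Multiplying $\tau_i$ on the left by the inverse of this element makes it an involution. Identify $Y_i$ with $Y$ through $\tau_i$. These involutions generate $S_m$, and together with $L_Y$ they generate $L_Y\wr S_m$.

Now let $g\in\Gamma_Z$. After composing with a permutation of the petals, it acts on $Z$ as $(g_1,\dots,g_m)$, with $g_1\in Q_Y$. The automorphism $g\tau_ig^{-1}\tau_i$ lies in $L_{Y_1\cup Y_i}$ and acts on $Y_1$ as $g_1g_i^{-1}$. By $(*)$, all the $g_i$ lie in the same coset of $L_Y$. ∎

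### A.2 Proof of Lemma 6

The use of a chain of blocks with linked alternating factors is standard; see [15]. We need two published results.

- **Maróti [16, Corollary 1.1].** A primitive group of degree $m$ that does not contain $A_m$ has order less than $50m^{\sqrt m}$. This depends on the classification of finite simple groups.
- **Scott [17].** A subdirect product of nonabelian finite simple groups is a direct product of full diagonal subgroups, supported on the parts of a partition of the factors.

Choose a maximal chain of blocks $P=P_0\subset\cdots\subset P_r=Y$. Let $k_i\ge2^i$ be the number of atoms in $P_i$. Let $N_i\le L_Y$ be the subgroup preserving every translate of $P_i$. It is normal in $\Gamma_Y$, and

$$\log|\bar L_Y|=\sum_{i=1}^r\log|N_i/N_{i-1}|.$$

Fix $i$, and put $R=N_i/N_{i-1}$ and $m=k_i/k_{i-1}$. Call the $t=\kappa/k_i$ translates of $P_i$ in $Y$ *nodes*, and the translates of $P_{i-1}$ their *children*. The stabilizer of a node induces a primitive group $W$ on its $m$ children. The group $R$ embeds in $W^t$, and its projections are normal in $W$.

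**Case 1: $m\le4$, or $W$ does not contain $A_m$.** Maróti's bound gives $\log|W|\le Cm^{2/3}$. Therefore

$$\kappa^{-1}\log|R|\le Ck_i^{-1/3}.\tag{A1}$$

**Case 2: $m\ge5$ and $W\ge A_m$.** We may assume $R\ne1$. Since $\Gamma_Y$ is transitive on the nodes, every projection of $R$ contains $A_m$. The derived subgroup of $R$ is then a subdirect product in $A_m^t$. By Scott's lemma, it is a product of diagonal copies of $A_m$. The group $\Gamma_Y$ permutes these copies transitively, so each is supported on the same number $\ell$ of nodes.

Suppose that an element of $R$ is trivial on one node supporting a copy. It centralizes that copy, and hence is trivial on all $\ell$ nodes. Thus $|R|\le(m!)^{t/\ell}$. With $\kappa_i=\ell k_{i-1}$, we obtain

$$\kappa^{-1}\log|R|\le\frac{\log m}{\kappa_i}.\tag{A2}$$

We claim that

$$m<(2\kappa_in)^3e^{\sqrt{\kappa_ia}}.\tag{A3}$$

Suppose otherwise. Then $m\ge8$ and $m-2>\kappa_in$. We will construct a long twin family in $Y$.

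*The petals.* Fix a diagonal copy $T\cong A_m$. Since $m\ne6$, its actions on its $\ell$ nodes are equivalent. Group together those children of these nodes that have the same stabilizer in $T$. This gives sets $Y_1,\dots,Y_m$ of $\kappa_i$ atoms each, with union $Z$.

Carried out for all diagonal copies, this construction produces $\Gamma_Y$-invariant partitions of $Y$. So $Z$ is a block, and the $Y_l$ are translates of a block.

*Pointwise stabilizers.* The next step is an elementary analogue of Babai's unaffected stabilizer lemma [18]. Let $J\subseteq\{1,\dots,m\}$ have at most two elements. Let $M$ consist of the elements in the preimage of $T$ in $N_i$ that preserve each $Y_l$ with $l\in J$. It maps onto the simple group $A_{m-|J|}$.

Consider the action of $M$ on the rows of all atoms that lie outside $Z$ or in some $Y_l$ with $l\in J$. The group $M$ preserves each of these sets $Y_l$ and every child outside $Z$. Its orbits on these rows therefore have size at most $\kappa_in<m-2$.

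The induced group lies in a product of symmetric groups of degree less than $m-2$, so it cannot have $A_{m-|J|}$ as a quotient. The kernel of the action consequently still maps onto $A_{m-|J|}$. By Lemma 3, we can correct each element of the kernel on these atoms so that it fixes them pointwise. Thus every even permutation fixing $J$ is induced by an element of $L_Z$ that fixes $\bigcup_{l\in J}Y_l$ pointwise.

*Exchanging two petals.* Choose $g\in L_Z$ that fixes $Y_3$ pointwise and induces $(1\,2)(4\,5)$. Every vertex in $Y_3$ or outside $Z$ has a $g$-invariant neighbourhood in $Y_1\cup Y_2$. Any other vertex outside $Y_1\cup Y_2$ can be carried into $Y_3$ by an automorphism fixing $Y_1\cup Y_2$ pointwise, so it has the same property.

Hence $g|_{Y_1\cup Y_2}$, extended by the identity, is an automorphism. The same argument applies to every pair of petals. This makes $Z$ a long twin family in $Y$, contrary to the hypothesis, and proves (A3).

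**Summing the levels.** By (A2) and (A3), a level in Case 2 satisfies

$$\kappa^{-1}\log|R|\le C\big(\sqrt a+\log2n\big)\kappa_i^{-1/2}.\tag{A4}$$

Since $k_i\ge2^i$ and $\kappa_i\ge k_{i-1}$, the terms (A1) and (A4) sum to at most $C(\sqrt a+\log2n)$. Under (i), this is at most $a/4$ when $C_1$ is large.

Under (ii), we have $k_1>f(|P|)$, while $a$ and $n$ are bounded in terms of $|P|$. All terms (A1), and all terms (A4) with $i\ge2$, have a sum that tends to zero as $k_1\to\infty$. If level $1$ contributes a term (A4), then $m=k_1$, and (A3) forces $\kappa_1\to\infty$ as well. Choosing $f(|P|)$ large makes the total at most $(\log2)/4\le a/4$. ∎

## References

1. M. B. Hastings, *An area law for one-dimensional quantum systems*, J. Stat. Mech. (2007) P08024.
2. J. K. Stockton, J. M. Geremia, A. C. Doherty and H. Mabuchi, *Characterizing the entanglement of symmetric many-particle spin-1/2 systems*, Phys. Rev. A 67, 022112 (2003).
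3. Y. Nakata and M. Murao, *Generic entanglement entropy for quantum states with symmetry*, arXiv:1409.5284.
4. A. Meill, J. Butts and E. Sanderson, *Constraints on maximal entanglement under groups of permutations*, arXiv:2011.14507.
5. S. Sur, *Automorphism-induced entanglement bounds in many-body systems*, arXiv:2604.11059.
6. P. Hayden et al., *Holographic duality from random tensor networks*, JHEP 11 (2016) 009.
7. E. H. Lieb and M. B. Ruskai, *Proof of the strong subadditivity of quantum-mechanical entropy*, J. Math. Phys. 14, 1938 (1973).
8. Z. Song, L. Chen, Y. Sun and M. Hu, *A complete picture of the four-party linear inequalities in terms of the 0-entropy*, arXiv:2105.07679.
9. M. Christandl, R. König, G. Mitchison and R. Renner, *One-and-a-half quantum de Finetti theorems*, Commun. Math. Phys. 273, 473 (2007).
10. F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory A 43, 23 (1986).
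11. R. Impagliazzo, L. A. Levin and M. Luby, *Pseudo-random generation from one-way functions*, STOC 1989.
12. A. S. Holevo, *Bounds for the quantity of information transmitted by a quantum communication channel*, Probl. Inf. Transm. 9, 177 (1973).
13. F. G. S. L. Brandão and A. W. Harrow, *Quantum de Finetti theorems under local measurements with applications*, Commun. Math. Phys. 353, 469 (2017).
14. Y. Nakata, P. S. Turner and M. Murao, *Phase-random states*, Phys. Rev. A 86, 012301 (2012).
15. H. Duyan, Z. Halasi and A. Maróti, *A proof of Pyber's base size conjecture*, arXiv:1611.09487.
16. A. Maróti, *On the orders of primitive groups*, J. Algebra 258, 631 (2002).
17. L. L. Scott, *Representations in characteristic p*, Proc. Sympos. Pure Math. 37, 319 (1980).
18. L. Babai, *Graph isomorphism in quasipolynomial time*, STOC 2016.
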